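\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title[Time scale of the KdV limit]{On the time scale of the Korteweg-de Vries limit for the Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the good Boussinesq equation with amplitude $\ep^2$ and wavelength $\ep^{-1}$ are known to follow two counter-propagating KdV waves for times of order $\ep^{-3}\log(1/\ep)$. We reach polynomially longer times for all data in $H^s$, $s>0$, and we find the sharp rate of convergence. For sufficiently regular data, with no spatial localization, the approximation holds in $L^\infty$ for all times $o(\ep^{-5})$, and in $L^2$ on the same scale up to a logarithm. It can fail at times of order $\ep^{-5}$. The main tool is a bound $t\log t$ for the Lipschitz constant of the KdV flow, which we derive from a positivity property of the Toda tau function.
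\end{abstract}

\maketitle

\section{Introduction}

The Korteweg-de Vries (KdV) equation governs weakly nonlinear long waves in many dispersive media. For waves of length $\ep^{-1}$, its dynamics take place on the time scale $\ep^{-3}$, and approximation theorems are usually proved on that scale \cite[Chapter 12]{SU}. The error is controlled by Gronwall's inequality, so iteration gains only a factor $\log(1/\ep)$. Formally, however, the terms omitted from the KdV equation need a time $\ep^{-5}$ to take effect.

We study this gap for the ``good'' Boussinesq equation
\begin{equation}\label{B}
\pa_t^2u-\pa_x^2u+\pa_x^4u+\pa_x^2(u^2)=0,\qquad u:\R\times\R\to\R,
\end{equation}
with long wave data
\begin{equation}\label{data}
(u,\pa_tu)(0,x)=\ep^2\Big((u_0^++u_0^-)(\ep x),\ \pa_x\sqrt{1-\pa_x^2}\big((u_0^--u_0^+)(\ep x)\big)\Big).
\end{equation}
The profiles $u_0^\pm$ may depend on $\ep$. Let $w^\pm$ solve
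\begin{equation}\label{KdV}
2\pa_tw^\pm\mp\pa_x^3w^\pm\mp\pa_x(w^\pm)^2=0,\qquad w^\pm(0)=u_0^\pm,
\end{equation}
and set
$$\Err(t,x)=u(t,x)-\ep^2w^+(\ep^3t,\ep(x-t))-\ep^2w^-(\ep^3t,\ep(x+t)).$$
The waves have size $\ep^{3/2}$ in $L^2$ and $\ep^2$ in $L^\infty$.

Schneider \cite{Sc} justified this approximation for a related Boussinesq model with smooth localized data. For \eqref{B} and data bounded in $H^s$, $0<s\le5$, Hong and Yang \cite{HY} proved that $\|\Err(t)\|_{L^2}\ls\ep^{\frac32+\min\{\frac{2s}5,\frac12\}}$ for $|t|\le T\ep^{-3}$ with $T$ small. Hong and Jang \cite{HJ} extended this to all $T$, with a factor $e^{KT}$, when $\la\ep\pa_x\ra u_0^\pm$ is bounded in $H^s$. Harrop-Griffiths \cite{HG} proved convergence in $H^s$ for all $s\ge-\frac12$ and each fixed $T$, without a rate. For global well-posedness with small data see \cite{HG,CS}, and for parallel results on lattices see \cite{KL1,KL2}.

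Our first result has the same hypothesis on the data as \cite{HY}.

\begin{theorem}[Sharp rate and polynomial times]\label{T1}
Let $s,R>0$ and $\gamma=\min\{\frac{2s}5,1\}$. There is $\ep_0>0$ such that if $0<\ep\le\ep_0$, $\|u_0^\pm\|_{H^s}\le R$ and $0\le T\le\ep^{-\gamma/5}$, then the solution exists for $|t|\le T\ep^{-3}$ and
$$\sup_{|t|\le T/\ep^3}\|\Err(t)\|_{L^2}\ls_{s,R}\ep^{\frac32+\gamma}\la T\ra^2\log(2+T).$$
\end{theorem}

With more regularity, we reach the formal time scale.

\begin{theorem}[Optimal time scale]\label{T2}
There is an absolute constant $s_0$ with the following property. For every $R>0$ there is $\ep_0>0$ such that if $0<\ep\le\ep_0$ and $\|u_0^\pm\|_{H^{s_0}}\le R$, then the solution is global and, for all $T\ge0$,
\begin{align*}
\sup_{|t|\le T/\ep^3}\|\Err(t)\|_{L^\infty}&\ls_R\ep^2\big(\ep^2\la T\ra\big)^{1/2},\\
\sup_{|t|\le T/\ep^3}\|\Err(t)\|_{L^2}&\ls_R\ep^{\frac32}\big(\ep^2\la T\ra\log(2+T)\big)^{1/2}.
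\end{align*}
\end{theorem}

\begin{theorem}[Sharpness]\label{T3}
For every $s>0$ there are $R,c,\ep_0>0$ such that the following hold for $0<\ep\le\ep_0$.
\begin{enumerate}
\item There are data with $\|u_0^\pm\|_{H^s}\le R$ and $\|\Err(\ep^{-3})\|_{L^2}\ge c\,\ep^{\frac32+\gamma}$.
\item For each $T\in[1,c\ep^{-2}]$ there are data with $\|u_0^\pm\|_{H^s}\le R$ and
$$\|\Err(T\ep^{-3})\|_{L^p}\ge c\,\ep^{2-\frac1p}(\ep^2T)^{1/2},\qquad p=2,\infty.$$
\end{enumerate}
\end{theorem}

\begin{remark}[Interval of validity]
$(i)$ In Theorem \ref{T1} the error is $O(\ep^{\frac32+\frac\gamma2})$ for all $|t|\le\ep^{-3-\frac\gamma5}$. This gives the polynomial extension proposed in \cite[Remark 1.2]{HY}.\\
$(ii)$ For regular data, the $L^\infty$ bound in Theorem \ref{T2} is optimal in both $\ep$ and $T$. The approximation holds for $|t|=o(\ep^{-5})$ and can fail for $|t|\sim\ep^{-5}$.\\
$(iii)$ We do not know whether the logarithm in the $L^2$ bound is needed, or whether the scale $\ep^{-5}$ is reached for every $s>0$. The exponents $\gamma/5$ and $s_0$ are not optimized. We do not treat the range $-\frac12\le s\le0$ of \cite{HG}.
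\end{remark}

\begin{remark}[Rate of convergence]
The exponent $\gamma$ is optimal for every $s>0$. In particular, the exponent $\min\{\frac{2s}5,2\}$ suggested in \cite[Remark 1.3]{HY} cannot hold without localization when $s>\frac52$. The obstruction is the shift that each wave undergoes while it crosses the other. Such shifts appear in \cite{WW}, and square root growth for non-localized interactions is familiar from \cite{La}.
\end{remark}

The proofs replace Gronwall's inequality by the following estimate. We are not aware of an earlier polynomial bound of this kind for general data on the line.

\begin{theorem}[Almost linear divergence of KdV solutions]\label{T4}
Let $s,R>0$. If $w_1,w_2$ solve the same one of the two KdV equations \eqref{KdV} and $\|w_j(0)\|_{H^s}\le R$, then for all $t\in\R$,
$$\|w_1(t)-w_2(t)\|_{L^2}\ls_{s,R}\la t\ra\log(2+|t|)\,\|w_1(0)-w_2(0)\|_{L^2}.$$
\end{theorem}

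Two solitons with nearby speeds show that the factor $\la t\ra$ is necessary. The key observation is that the tau function of the Toda lattice, as a function of the initial data, is the Laplace transform of a positive measure. Energy conservation bounds its logarithm by $O(t)$, so it has no zeros within a distance $c/t$ of real data. Its logarithm is therefore holomorphic there, and this survives the KdV limit.

Several ingredients are classical. We use the solution formula of Symes \cite{Sy}, the positivity of Karlin and McGregor \cite{KM}, and the lattice approximation of Schneider and Wayne \cite{SW}. For Theorem \ref{T2} we also use the factorization of the Boussinesq Lax operator \cite{Za,FG}, the recursion operator \cite{Ol}, and Kodama's normal form \cite{Ko}.

\subsection{Notations}
We write $\delta=\ep^2$, $f'=\pa_xf$, $\ell_2(t)=\log(2+|t|)$ and $\ell_\infty(t)=1$. Implicit constants do not depend on $\ep$ or $t$. For $p\in\{2,\infty\}$ with dual exponent $p^*$, let
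$$\|f\|_{*,p}=\sup\Big\{\Big|\int f\alpha\Big|:\alpha\in C_c^\infty,\ \|\alpha\|_{W^{4,p^*}}\le1\Big\}\ls\|f\|_{L^2}.$$
Mollification gives $\|f\|_{L^p}\ls\lambda^4\|f\|_{*,p}+\lambda^{-4}\|f\|_{W^{4,p}}$ for $\lambda\ge1$. Hence
\begin{equation}\label{interp}
\|f\|_{L^p}^2\ls\|f\|_{*,p}\|f\|_{W^{4,p}}.
\end{equation}

In Sections \ref{s:coord} and \ref{s:smooth}, $f=O(a)$ means $\|f\|_{H^k}\ls a$, and $f=\dot O(a)$ means $\|f\|_{L^\infty}+\|f'\|_{H^k}\ls a$. Here $k$ is a large integer, which may decrease by a fixed amount at each of finitely many steps.

\section{Outline of Proof}

\subsection{Reformulation of the Boussinesq equation}
Write \eqref{B} as
\begin{equation}\label{sys}
u_t=v',\qquad v_t=(u-u''-u^2)'.
\end{equation}
Following \cite{HY}, put $(u,v)(t,x)=\ep^2(U,V)(\ep^3t,\ep x)$ and $U^\pm=\frac12(U\mp\la\ep\pa_x\ra^{-1}V)$. Then
\begin{equation}\label{CB}
\boxed{\quad\pa_tU^\pm=\mp\frac1\delta\pa_x\la\ep\pa_x\ra U^\pm\pm\frac12\frac{\pa_x}{\la\ep\pa_x\ra}(U^++U^-)^2,\qquad U^\pm(0)=u_0^\pm.\quad}
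\end{equation}
We compare $u^\pm(t,x):=U^\pm(t,x\pm t/\delta)$ with $w^\pm$. By the reflection symmetries in $t$ and $x$, it is enough to consider $t\ge0$ and the sign $+$. Theorem \ref{T1} follows from the next statement, used with $s=\frac52$ when $s>\frac52$.

\begin{theorem}\label{T1'}
Let $0<s\le\frac52$, $\gamma=\frac{2s}5$, $\|u_0^\pm\|_{H^s}\le R$ and $\ep\le\ep_0(s,R)$. For $0\le t\le\ep^{-\gamma/5}$ the solution exists and
$$\|u^\pm(t)-w^\pm(t)\|_{L^2}\ls\ep^\gamma\la t\ra^2\ell_2(t).$$
\end{theorem}

For regular data we identify the leading part of the error. Define the shifts
$$\Theta^\pm(t,x)=\pm\int_0^tu_0^\mp(x\pm2t_1/\delta)\,dt_1.$$

\begin{theorem}\label{T2'}
Let $\|u_0^\pm\|_{H^{s_0}}\le R$ and $\ep\le\ep_0(R)$. Then $u^\pm$ is global and uniformly bounded in $H^5$. For $0\le t\le1/\delta$ and $p=2,\infty$,
$$\big\|u^\pm(t)-w^\pm(t,\cdot+\Theta^\pm(t,\cdot))\big\|_{*,p}\ls\delta\la t\ra\ell_p(t).$$
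\end{theorem}

This implies Theorem \ref{T2}. Indeed, $|\Theta^\pm|\ls(\delta t)^{1/2}$ by the Cauchy-Schwarz inequality, and $\|\pa_x\Theta^\pm\|_{H^5}\ls\delta$. So the shift changes $w^\pm$ by at most a multiple of $(\delta t)^{1/2}$ in $L^p$, and \eqref{interp} handles the remainder. For $t\ge1/\delta$ the uniform bounds suffice.

\subsection{The KdV flow and the local theory}
We normalize the KdV equation by $q=-w^+/3$, so that
$$q_t=K(q):=\tfrac12q'''-3qq'.$$
Let $\Phi_t$ be its flow and $S(t)=e^{t\pa_x^3/2}$. The flow conserves the $L^2$ norm. For each $s\ge0$ it maps bounded sets of $H^s$ to bounded sets, uniformly in $t\in\R$ \cite{KT,KVZ}. The function $\psi(t)=D\Phi_t(q_0)\beta$ solves
$$\psi_t=\cL_q\psi:=\tfrac12\psi'''-3(q\psi)',\qquad\psi(0)=\beta.$$
For a smooth curve $y(t)$, differentiating $\Phi_{t-t_1}(y(t_1))$ in $t_1$ gives
\begin{equation}\label{AG}
\boxed{\quad y(t)-\Phi_t(y(0))=\int_0^tD\Phi_{t-t_1}(y(t_1))\big(y_t-K(y)\big)(t_1)\,dt_1.\quad}
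\end{equation}

Let $X^{s,b}$ and $X^{s,b}_{\ep,\pm}$ be the Fourier restriction spaces of $S(t)$ and of the linear flow for $u^\pm$. We omit the index $b$ when $b=\frac9{16}$. We use the estimate
\begin{equation}\label{bil}
\|\pa_x(fg)\|_{X^{0,-1/4}}\ls\|f\|_{X^0}\|g\|_{X^0}
\end{equation}
(see \cite{KPV} and \cite[Lemma 3.14]{ET}) and its $\ep$-uniform analogues \cite[Lemmas 4.3--4.5]{HY}. The contraction argument based on them gives the following; see \cite[Proposition 5.2]{HY} and \cite[Proposition 3.1]{HJ}.

\begin{lemma}[Local theory]\label{local}
For $R>0$ there is $T_0(R)\in(0,1]$, independent of $\ep$ and equal to $1$ for small $R$, such that data with $\|u_0^\pm\|_{L^2}\le R$ have a unique solution on $[0,T_0]$. On this interval:
\begin{enumerate}
\item $\|u^\pm\|_{X^s_{\ep,\pm}}\ls_{s,R}\sum_\pm\|u_0^\pm\|_{H^s}$ for all $s\ge0$;
\item the solution map is Lipschitz in $L^2$, uniformly in $\ep$;
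\item $u^\pm$ differs from the linear solution by $\ls\sum_\pm\|u_0^\pm\|_{L^2}^2$ in $L^2$.
\end{enumerate}
The same holds for the KdV equation, and $\|\psi\|_{X^0}\ls_R\|\beta\|_{L^2}$.
\end{lemma}

\subsection{Outline of the paper}
Section \ref{s:lin} bounds $D\Phi_t$ by $\la t\ra\ell_p(t)$ and proves Theorem \ref{T4}. Section \ref{s:bounds} provides uniform bounds for the Boussinesq equation. Section \ref{s:main} proves the remaining theorems. Summing local errors gives Theorem \ref{T1'}. For Theorem \ref{T2'} that would give only $\delta t^2\ell_p(t)$. We therefore change variables so that the residual in \eqref{AG} is a symmetry of the KdV equation of size $\delta$, which $D\Phi_t$ does not amplify, plus a term of size $\delta^2$.

\section{Linear estimates for the linearized KdV flow}\label{s:lin}

\subsection{The tau function of the Toda lattice}
Consider
\begin{equation}\label{Toda}
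\dot r_n=\pi_{n+1}-\pi_n,\qquad\dot\pi_n=e^{r_n}-e^{r_{n-1}},\qquad n\in\mathbb Z,
\end{equation}
with time variable $\tau$. The energy $\sum_n(\frac12\pi_n^2+W(r_n))$, where $W(r)=e^r-1-r$, is conserved. Let $\Delta$ be the discrete Laplacian, and let $r^{\rm lin}$ come from the linearization of \eqref{Toda} at zero, with the same data.

\begin{lemma}\label{L:Toda}
Let the data in $\ell^2\times\ell^2$ be affine in $\theta\in[-1,1]$, with energy at most $H$. Then $r-r^{\rm lin}=\Delta N$, where for each $n$ and $\tau\ge0$ the function $\theta\mapsto N_n(\tau;\theta)$ extends holomorphically from the real diameter to the disc $|z|<c/(1+\tau H)$, and
$$|N_n(\tau;z)-N_n(\tau;0)|\le1.$$
Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
\textbf{(Step 1. Bound for real data)}
Let $Y_n(\tau)=\int_0^\tau(\tau-\tau_1)(e^{r_n(\tau_1)}-1)\,d\tau_1$. Since $\ddot r=\Delta\ddot Y$, we have $r=r(0)+\tau\dot r(0)+\Delta Y$. Thus
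$$\ddot Y-\Delta Y=r(0)+\tau\dot r(0)+W(r).$$
Write $Y=Y^{\rm lin}+N$, where $N$ has zero data and $\ddot N-\Delta N=W(r)$. Then $Y^{\rm lin}$ is affine in $\theta$, $r-r^{\rm lin}=\Delta N$, and $N=\int_0^\tau G(\tau-\tau_1)*W(r(\tau_1))\,d\tau_1$ with
$$G_n(\tau)=\frac1{2\pi}\sum_\pm\int_0^{\pi/2}\frac{\sin(2\tau\sin\eta\pm2n\eta)}{\sin\eta}\,d\eta.$$
This kernel is bounded uniformly in $n$ and $\tau$. On $\eta\le\tau^{-1/3}$, replacing $\sin\eta$ by $\eta$ makes a bounded error and leaves a Dirichlet integral. On a dyadic block $\eta\sim\lambda\ge\tau^{-1/3}$, van der Corput's lemma gives the bound $C(\tau\lambda^3)^{-1/2}$. Hence
\begin{equation}\label{Nreal}
|N_n(\tau;\theta)|\le C\tau H\qquad(-1\le\theta\le1).
\end{equation}

\noindent\textbf{(Step 2. Positivity)}
Truncate the lattice to $|n|\le M$ by setting $e^{r_{-M-1}}=e^{r_M}=0$. Let $L$ be the symmetric tridiagonal matrix with $L_{nn}=\pi_n(0)$ and $L_{n,n+1}=e^{r_n(0)/2}$. By \cite{Sy}, if $e^{\tau L/2}=\mathsf Q\mathsf R$ is the QR factorization, then the corresponding matrix at time $\tau$ is $\mathsf Q^TL\mathsf Q$. Differentiating the factorization gives $\pa_\tau\log\mathsf R_{jj}^2=\pi_j(\tau)$. Therefore
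\begin{equation}\label{tau}
\det\big((e^{\tau L})_{ij}\big)_{i,j\le n}=\exp\int_0^\tau\sum_{j\le n}\pi_j=\exp\Big(\tau\sum_{j\le n}\pi_j(0)+\frac{\tau^2}2+Y_n^M(\tau)\Big),
\end{equation}
where $Y^M$ is the analogue of $Y$ for the finite lattice.

The determinant is a diagonal entry of $e^{\tau\hat L}$, where $\hat L$ is the action of $L$ as a derivation on an exterior power. In the standard basis, the diagonal entries of $\hat L$ are sums of the $\pi_j(0)$. Since $L$ is tridiagonal, each off-diagonal entry is $0$ or $e^{r_j(0)/2}$, with no minus sign. Expand $e^{\tau\hat L}$ in its Dyson series around the diagonal part. Every term is the integral, against a positive measure, of the exponential of a linear function of the data. Hence, with $N^M=Y^M-Y^{\rm lin}$, there is a real random variable $X$ such that
$$e^{N_n^M(\tau;\theta)-N_n^M(\tau;0)}=\mathbb E\,e^{\theta X}.$$

\noindent\textbf{(Step 3. A disc without zeros)}
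In the variables $(e^r,\pi)$ the system is quadratic with nearest neighbor coupling. The finite solutions, extended by zero, solve it, and they are uniformly bounded because the flow is isospectral. Gronwall's inequality in the norm $\sup_n2^{-|n|}|\cdot|$ shows that $N_n^M\to N_n$ for each $\tau$ and $\theta$.

By \eqref{Nreal}, for large $M$ we get $\mathbb Ee^{|X|}\le\mathbb Ee^X+\mathbb Ee^{-X}\le e^{C(1+\tau H)}$. If $|z|\le\varrho:=c/(1+\tau H)$ with $c$ small, Jensen's inequality gives
$$|\mathbb Ee^{zX}-1|\le\mathbb Ee^{\varrho|X|}-1\le(\mathbb Ee^{|X|})^\varrho-1\le\tfrac12.$$
Take the logarithm and let $M\to\infty$, using Vitali's theorem.
\end{proof}

\subsection{Passage to the KdV equation}

\begin{proposition}\label{P:weak}
Let $q_0,\beta\in H^\infty$, $\|q_0\|_{L^2}\le R$ and $\psi(t)=D\Phi_t(q_0)\beta$. For $\alpha\in W^{2,1}$ and $t\ge0$,
$$\Big|\int\alpha\,(\psi(t)-S(t)\beta)\Big|\ls_R\la t\ra\|\beta\|_{L^2}\min\Big\{\|\alpha''\|_{L^1},\ \|\alpha\|_{L^2}\log\Big(2+\frac{\|\alpha''\|_{L^1}}{\|\alpha\|_{L^2}}\Big)\Big\}.$$
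\end{proposition}

\begin{proof}
We may assume $\|\beta\|_{L^2}=1$ and $\alpha\in C_c^\infty$. For $|\theta|\le1$ let $f=-\frac12\Phi_t(q_0+\theta\beta)$, so that $f_t=\frac12f'''+6ff'$.

\noindent\textbf{(Step 1. Lattice approximation)}
For small $h>0$, put $t=h^3\tau/12$ and $x_n=h(n+\tau)$. Solve \eqref{Toda} with
$$r_n(0)=h^2f(0,hn),\qquad\pi_n(0)=h^2f(0,hn-h/2).$$
These data are affine in $\theta$. Their energy is $\ls_Rh^3$ for small $h$, so $\tau H\ls_Rt$.

As in \cite{SW}, compare the solution with
$$\bar r_n=h^2f(t,x_n),\qquad\bar\pi_n=h^2\big(f+\tfrac{h^2}4f^2\big)(t,x_n-h/2).$$
By Taylor expansion, $(\bar r,\bar\pi)$ solves \eqref{Toda} with a residual $\ls h^{13/2}$ in $\ell^2$. In this step only, constants depend on $t,q_0,\beta$. The relative energy
$$\mathcal H=\sum_n\Big(\tfrac12(\pi_n-\bar\pi_n)^2+e^{\bar r_n}W(r_n-\bar r_n)\Big)$$
satisfies $\mathcal H(0)\ls h^7$ and
$$\dot{\mathcal H}\le\sum_n\dot{\bar r}_ne^{\bar r_n}W(r_n-\bar r_n)+Ch^{13/2}\mathcal H^{1/2}\ls h^3\mathcal H+h^{13/2}\mathcal H^{1/2}.$$
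Hence $\|r-\bar r\|_{\ell^2}\ls h^{7/2}$ at $\tau=12t/h^3$. In the same way, $r_n^{\rm lin}$ is within $Ch^{7/2}$ of $h^2(S(t)f(0))(x_n)$ in $\ell^2$. Summing by parts, we find that as $h\to0$,
$$h\sum_nN_n(\tau;\theta)\,\frac{\alpha(x_{n+1})-2\alpha(x_n)+\alpha(x_{n-1})}{h^2}\longrightarrow F(\theta):=\int\alpha\,\big(f(t)-S(t)f(0)\big).$$

\noindent\textbf{(Step 2. Cauchy estimates)}
By Lemma \ref{L:Toda} and Vitali's theorem, $F-F(0)$ extends holomorphically to a disc of radius $\varrho\sim_R\la t\ra^{-1}$, where it is bounded by $A_1=\|\alpha''\|_{L^1}$. The integral to be estimated is $-2\pa_\theta F(0)$, so Cauchy's inequality gives the first bound.

On the real diameter, $L^2$ conservation gives $|F-F(0)|\le A_0:=C_R\|\alpha\|_{L^2}$. If $A_1\le A_0$ we are done. Otherwise, the two constants theorem in each half disc gives
$$|F(z)-F(0)|\le A_0(A_1/A_0)^{C|z|/\varrho}\qquad(|z|\le\varrho/2).$$
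Cauchy's inequality on the circle $|z|=\varrho/(2\log(eA_1/A_0))$ gives the second bound.
\end{proof}

\subsection{The $L^2$ estimate}

\begin{proposition}\label{P:L2}
Let $s>0$, $q_0,\beta\in H^\infty$ and $\|q_0\|_{H^s}\le R$. Then
$$\|D\Phi_t(q_0)\beta\|_{L^2}\ls_{s,R}\la t\ra\ell_2(t)\|\beta\|_{L^2}.$$
\end{proposition}

\begin{proof}
We may assume $s\le1$, $t\ge0$ and $\|\beta\|_{L^2}=1$. Let $\Lambda=\sup_{[0,t]}\|\psi\|_{L^2}<\infty$.

\noindent\textbf{(Step 1. High frequencies)}
Let $m(\xi)=m_0(\xi/M)$ be a smooth even cutoff, equal to $0$ for $|\xi|\le M$ and to $1$ for $|\xi|\ge2M$. After symmetrization, $\pa_t\|m(D)\psi\|_{L^2}^2$ is a constant multiple of
$$\int_{\xi_1+\xi_2+\xi_3=0}\big(\xi_1m(\xi_1)^2+\xi_2m(\xi_2)^2\big)\hat\psi(\xi_1)\hat\psi(\xi_2)\hat q(\xi_3).$$
The multiplier is bounded by $C|\xi_3|$, and it vanishes unless $\max(|\xi_1|,|\xi_2|)\ge M$.

Integrate over an interval $I$ of length at most $T_0$, and use the dual form of \eqref{bil}. The derivative and the cutoff $\mathbf 1_I$ go on the factor measured in $X^{0,1/4}$. Where $|\xi_3|\ge M^{1/2}$, we choose the factor $q$ and gain $M^{-s/2}$ from its $X^s$ norm. Elsewhere the multiplier is $\ls M^{-1/2}|\xi_1|$, and we choose the first factor. By Lemma \ref{local},
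$$\sup_{[0,t]}\|m(D)\psi\|_{L^2}^2\le1+C\la t\ra M^{-s/2}\Lambda^2\le1+\Lambda^2/16,$$
provided $M=(C'\la t\ra)^{2/s}$ with $C'$ large.

\noindent\textbf{(Step 2. Low frequencies)}
Let $P=1-m(D)$. For $0\le t_1\le t$, the kernel of $\pa_xPS(t_1)$ is bounded by $\kappa(x)=C\la t\ra^2M^6\la x\ra^{-2}$. Set
$$\Omega=\Big\{x:\int_0^t\big(\kappa*q(t_1)^2\big)(x)\,dt_1>\eta\Big\},\qquad\eta=\big(144\la t\ra\|\kappa\|_{L^1}\big)^{-1}.$$
By Chebyshev's inequality, $|\Omega|\ls\la t\ra^C$.

Let $t_2\in[0,t]$. Outside $\Omega$, Duhamel's formula and the Cauchy-Schwarz inequality give
$$|P(\psi(t_2)-S(t_2)\beta)|^2\le9\eta\int_0^t\kappa*\psi(t_1)^2\,dt_1.$$
The integral of the right side over $\R$ is at most $\Lambda^2/16$.

On $\Omega$, take $g$ supported in $\Omega$ with $\|g\|_{L^2}=1$, and apply Proposition \ref{P:weak} with $\alpha=Pg$. Since $\|\alpha\|_{L^2}\ls1$ and $\|\alpha''\|_{L^1}\ls M^2|\Omega|^{1/2}$, we obtain
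$$\|P(\psi(t_2)-S(t_2)\beta)\|_{L^2(\Omega)}\ls\la t\ra\ell_2(t).$$
Altogether, $\Lambda\le C\la t\ra\ell_2(t)+\Lambda/2$.
\end{proof}

Theorem \ref{T4} follows by integrating along the segment between the two data, and then by density. Propositions \ref{P:weak} and \ref{P:L2} also give, on bounded sets of $H^1$,
\begin{equation}\label{Lip}
\|D\Phi_t(q_0)\beta\|_{*,p}\ls\la t\ra\ell_p(t)\|\beta\|_{L^2},\qquad p=2,\infty.
\end{equation}

\subsection{Changes of coordinates}\label{s:coord}
Define
$$\cE(y)\phi=\phi y'+2\phi'y-\tfrac12\phi''',\qquad\cP_y\phi=\tfrac12\phi'''-3y\phi'.$$
Then $K(y)=-\cE(y)y$. For any $y(t,x)$ and $\phi(t,x)$, expanding both sides shows that
\begin{equation}\label{rec}
(\pa_t-\cL_y)\cE(y)\phi=\cE(y)(\pa_t-\cP_y)\phi+\phi e'+2\phi'e,\qquad e=y_t-K(y).
\end{equation}

Let $G(y)=\frac32y^2-\frac12y''$ and $K_5(y)=\cE(y)G(y)$. If $q$ solves the KdV equation in $H^\infty$, then $G(q)'=-q_t$ solves the linearized equation. Hence $(\pa_t-\cP_q)G(q)=0$, and \eqref{rec} gives
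\begin{equation}\label{sym}
D\Phi_t(q_0)K_5(q_0)=K_5(\Phi_t(q_0)).
\end{equation}

An increasing diffeomorphism $\varphi$ with $\rho=\varphi'$ acts on potentials by
$$\varphi^*y=\rho^2\,y\circ\varphi-\tfrac12\Big(\frac{\rho''}\rho-\frac32\frac{(\rho')^2}{\rho^2}\Big).$$
The chain rule for the Schwarzian derivative gives, for families depending on $\theta$,
\begin{equation}\label{cov}
\begin{aligned}
\pa_\theta(\varphi^*y)&=\rho^2\big(\pa_\theta y+\cE(y)(\pa_\theta\varphi\circ\varphi^{-1})\big)\circ\varphi,\\
\cE(\varphi^*y)B&=\rho^2\big(\cE(y)((\rho B)\circ\varphi^{-1})\big)\circ\varphi.
\end{aligned}
\end{equation}
If $\rho-1=O(\delta)$, composition with $\varphi^{\pm1}$ preserves the classes $O$, $\dot O$ and the norms $\|\cdot\|_{*,p}$, up to constants.

The next proposition says that such maps almost commute with the flow, even if they move points a long way.

\begin{proposition}\label{P:equi}
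Let $f,\varphi'-1\in H^\infty$, with $f=O(1)$, $\varphi'-1=O(\delta)$ and $\varphi-x$ bounded. For small $\delta$,
$$\|\varphi^*\Phi_t(f)-\Phi_t(\varphi^*f)\|_{*,p}\ls\delta\la t\ra\ell_p(t),$$
with a constant independent of $\|\varphi-x\|_{L^\infty}$.
\end{proposition}

\begin{proof}
\textbf{(Step 1. Infinitesimal version)}
Let $q_0=O(1)$ be in $H^\infty$, let $q=\Phi_t(q_0)$, and let $a$ be bounded with $a'\in H^\infty$. We claim that
\begin{equation}\label{inf}
\|D\Phi_t(q_0)\cE(q_0)a-\cE(q(t))a\|_{*,p}\ls\la t\ra\ell_p(t)\|a'\|_{H^2}.
\end{equation}
Put $\psi=D\Phi_t(q_0)a'$ and $\chi=\int_0^t(\frac12\psi''-3q\psi)\,dt_1$. Then $\chi'=\psi-a'$ and $(\pa_t-\cP_q)(a+\chi)=0$. By \eqref{rec}, the function in \eqref{inf} is
$$\cE(q)\chi=q'\chi+(2q-\tfrac12\pa_x^2)(\psi-a').$$
The second term is controlled by Proposition \ref{P:L2} if $p=2$, and by Proposition \ref{P:weak} if $p=\infty$.

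For the first term, write $\chi=\chi_1+\chi_2$ with $\chi_1=\frac12\int_0^tS(t_1)a'''\,dt_1$. Then $\|\chi_1\|_{L^2}\le t\|a'\|_{H^2}$ and $\chi_2'=\psi-S(t)a'$. Proposition \ref{P:weak} gives
$$\Big|\int g\chi_2\Big|\ls\la t\ra\|g'\|_{L^1}\|a'\|_{L^2}$$
for $g\in C_c^\infty$ of mean zero. Since $\chi_2\in L^2$, this holds for all $g\in C_c^\infty$: subtract a bump with the same integral and let its width tend to infinity. Taking $g=q'\alpha$ proves \eqref{inf}.

\noindent\textbf{(Step 2. Integration)}
Let $\varphi_\theta=x+\theta(\varphi-x)$, and define $f_\theta=O(1)$ by $\varphi_\theta^*f_\theta=\varphi^*f$. Put $a_\theta=(\varphi-x)\circ\varphi_\theta^{-1}$, so that $a_\theta'=O(\delta)$. By \eqref{cov}, $\pa_\theta f_\theta=-\cE(f_\theta)a_\theta$ and
$$\pa_\theta\big(\varphi_\theta^*\Phi_t(f_\theta)\big)=(\varphi_\theta')^2\big(\cE(\Phi_t(f_\theta))a_\theta-D\Phi_t(f_\theta)\cE(f_\theta)a_\theta\big)\circ\varphi_\theta.$$
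Apply \eqref{inf} and integrate over $0\le\theta\le1$.
\end{proof}

\section{Uniform bounds for nonlinear solutions}\label{s:bounds}

\subsection{A modified Boussinesq system}
In the unscaled variables, consider
\begin{equation}\label{mod}
Q_t=\cE(Q)b,\qquad b_t=(2Q-\tfrac12b^2)'.
\end{equation}
Direct differentiation shows that, for any constant $\lambda$, the Miura map
\begin{equation}\label{Miura}
\begin{aligned}
u&=\tfrac12-2Q-\sqrt3\,b'-\tfrac12b^2,\\
v&=-\lambda-4bQ-2\sqrt3\,Q'+b''+\sqrt3\,bb'+\tfrac13b^3
\end{aligned}
\end{equation}
carries the vector field of \eqref{mod} to that of \eqref{sys}. Eliminating $Q$ gives the Riccati equation
\begin{equation}\label{Ric}
4b''+4\sqrt3\,bb'+\tfrac43b^3+(2u-1)b+\sqrt3\,u'-v=\lambda.
\end{equation}

We will use the following converse. Suppose that $(u,v)$ solves \eqref{sys}, that $b$ solves \eqref{Ric}, and that the linearization of \eqref{Ric} in $b$ is injective. Define $Q$ by the first line of \eqref{Miura}. The defect of $(Q,b)$ in \eqref{mod} lies in the kernel of the differential of \eqref{Miura}, and this kernel is trivial. Hence \eqref{mod} holds. In particular,
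\begin{equation}\label{bcons}
b_t=-(u+\sqrt3\,b'+b^2)'.
\end{equation}

\subsection{Regular solutions}
The classical conservation laws must be combined so that the bounds are uniform in $\ep$.

\begin{proposition}\label{P:bounds}
Let $k\ge1$ be an integer, $u_0^\pm\in H^\infty$, $\|u_0^\pm\|_{H^{3k+1}}\le R$ and $\ep\le\ep_0(R)$. Then the solution is global and $\sup_t\|U^\pm(t)\|_{H^k}\ls_{k,R}1$.
\end{proposition}

\begin{proof}
Let $\mathcal N_k^2=\sum_\pm\|\pa_x^k\la\ep\pa_x\ra^{2k+1}U^\pm\|_{L^2}^2$. The energy
$$\int\Big(\tfrac12V^2+\tfrac12U^2+\tfrac\delta2(U')^2-\tfrac\delta3U^3\Big)$$
is conserved. Its quadratic part equals $\mathcal N_0^2$, and its cubic part is $\ls\ep^{3/2}\mathcal N_0^3$. So $\mathcal N_0\ls_R1$ for small $\ep$, and the solution is global by Lemma \ref{local}.

\noindent\textbf{(Step 1. Conserved quantities)}
In \eqref{Ric} put $b=\zeta+\mu$, $\lambda=\frac43\zeta^3-\zeta$ and $D=4\zeta^2-1$. This gives
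$$D\mu+4\sqrt3\,\zeta\mu'+4\mu''+4\zeta\mu^2+4\sqrt3\,\mu\mu'+\tfrac43\mu^3+2u\mu=v-2\zeta u-\sqrt3\,u'.$$
There is a unique formal solution $\mu=\sum_{i\ge2}\zeta^{1-i}\nu_i$, with differential polynomials $\nu_i$ in $u,v$. The linearized equation is injective on such series, so \eqref{bcons} shows that each $\nu_i$ is a conserved density.

Consider a monomial with $d$ factors, $l$ of which involve $v$, and with $j$ derivatives in total. Call $n=j+2d$ its weight. Two facts follow by induction from the equation for $\mu$.
\begin{itemize}
\item The monomials of $\nu_i$ satisfy $n+l\le i$. Indeed, give $\zeta,\mu,\pa_x$ degree one, $u$ degree two and $v$ degree three. Then every term of the equation has degree at most three.
\item The part of $\mu$ of weight $n$ is a polynomial in $\zeta$ divided by $D^{n-1}$.
\end{itemize}
Let $I_k$ be the integral of the coefficient of $\zeta^{-1}$ in $(\zeta^2-1)^kD^{2k+2}\mu$. It is conserved, and by these two facts its monomials satisfy
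\begin{equation}\label{weights}
2k+4\le n\le n+l\le6k+6.
\end{equation}
Its linear terms are derivatives, and we discard them.

\noindent\textbf{(Step 2. The quadratic part)}
Let $u_\pm=\frac12(u\mp\la\pa_x\ra^{-1}v)$. The linear part $\mu_{\rm lin}$ of $\mu$ has Fourier transform $-\sum_\pm\hat u_\pm/(2\zeta+i\sqrt3\xi\mp\la\xi\ra)$. The quadratic part of $\int\mu$ is
$$-\frac1D\int(4\zeta\mu_{\rm lin}^2+2u\mu_{\rm lin})\,dx=-\frac1D\sum_\pm\int\frac{\pm2\la\xi\ra|\hat u_\pm|^2}{(2\zeta\mp\la\xi\ra)^2+3\xi^2}\,d\xi.$$
The two roots $\zeta_1,\zeta_2$ of the denominator satisfy $\zeta_1+\zeta_2=\pm\la\xi\ra$. At each of them, $(\zeta^2-1)D^2=\xi^2(3+4\xi^2)^2$. Summing the two residues, we find that the quadratic part of $I_k$ is
$$-2\sum_\pm\int\xi^{2k}(3+4\xi^2)^{2k}\la\xi\ra^2|\hat u_\pm|^2\,d\xi.$$
After rescaling, the quadratic part of $-\ep^{-2k-3}I_k$ is comparable to $\mathcal N_k^2$.

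\noindent\textbf{(Step 3. Higher order terms)}
A monomial of weight $n$ in $\ep^{-2k-3}I_k$ carries the factor $\ep^{n-2k-4}$. Let $F=|\hat U^+|+|\hat U^-|$, so that $|\hat V|\le(1+\ep|\xi|)F$. Place all derivatives on the two largest frequencies. A monomial with $d\ge3$ is then bounded by a sum of terms
$$\ep^{2(r-k)}\big\||\xi|^{J/2}F\big\|_{L^2}^2\|F\|_{L^1}^{d-2},\qquad j\le J\le j+l,\quad r=\tfrac J2+d-2.$$
By \eqref{weights}, $k\le r\le3k+1$, so $\||\xi|^rF\|_{L^2}\ls\ep^{k-r}\mathcal N_k$. Interpolating with $\|F\|_{L^2}\ls1$ bounds each term by
$$\ep^{(2-\vartheta)(r-k)}\mathcal N_k^\vartheta\le\mathcal N_k^\vartheta,\qquad\vartheta=\frac{J+(d-2)/2}r<2.$$
Since $\mathcal N_k(0)\ls R$, conservation of $I_k$ completes the proof.
\end{proof}

\subsection{Rough solutions}

\begin{lemma}\label{L:tail}
Let $0<s\le\frac52$ and $s'=\min\{s,\frac9{20}\}$. If an $H^\infty$ solution satisfies $\|U^\pm\|_{H^s}\le A$ on $[0,t]$, then for $M\ge2$,
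$$\sum_\pm\|\mathbf 1_{|D|\ge M}U^\pm(t)\|_{H^s}^2\le\sum_\pm\|u_0^\pm\|_{H^s}^2+C_A\la t\ra M^{-2s'}.$$
\end{lemma}

\begin{proof}
Let $m(\xi)=\la\xi\ra^{2s}\chi(\xi/M)$, where $0\le\chi\le1$ is smooth and even, vanishes on $[-\frac12,\frac12]$, and equals $1$ outside $[-1,1]$. Put $\omega=\xi\la\ep\xi\ra/\delta$, $\nu=\xi/\la\ep\xi\ra$ and $E=\sum_\pm\int m|\hat U^\pm|^2$. Then $\dot E$ is a constant multiple of
$$\sum_{\sigma\in\{\pm\}^3}\int_{\xi_1+\xi_2+\xi_3=0}\Big(\sum_j\sigma_j(m\nu)(\xi_j)\Big)\prod_j\hat U^{\sigma_j}(\xi_j).$$
Let $N=\max|\xi_j|$; only $N\ge M/2$ contributes. If the signs agree, let $\xi_*$ be the smallest frequency. Otherwise let it be the frequency whose sign $\sigma_j$ differs from the other two. We claim that
$$\Big|\sum_j\sigma_j(m\nu)(\xi_j)\Big|\ls N^{2s}|\xi_*|,\qquad\Big|\sum_j\sigma_j\omega(\xi_j)\Big|\gtrsim\frac{|\xi_*|N^2}{\la\ep N\ra}.$$
The first bound holds because $m\nu$ is odd, with derivative $\ls N^{2s}$ on $[-N,N]$. For equal signs, the second follows from $\omega''(\xi)\sim\xi/\la\ep\xi\ra$ for $\xi>0$. For unequal signs, say $\xi_*=\xi_3$, the numbers $\omega(\xi_1)+\omega(\xi_2)=\int_{-\xi_2}^{\xi_1}\omega'$ and $-\omega(\xi_3)$ have the same sign. Since $\omega'\ge\la\ep\xi\ra/\delta$, their sum has size $\gtrsim|\xi_3|\la\ep N\ra/\delta$, which suffices.

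The quotient $\mathcal M_\sigma$ of the two sums therefore satisfies
$$|\mathcal M_\sigma|+|\mathcal M_\sigma\nu(\xi_j)|\ls N^{2s-1}.$$
Add to $E$ the cubic form $E_3$ with multipliers proportional to $\mathcal M_\sigma$ that cancels $\dot E$. Then $\pa_t(E+E_3)$ is quartic, with multipliers $\mathcal M_\sigma\nu(\xi_j)$.

For dyadic $N$, in both the cubic and the quartic form, two factors have frequency $\gtrsim N$ and the others have frequency $\ls N$. With $F=|\hat U^+|+|\hat U^-|$, we have
$$\|F\|_{L^1(|\xi|\ls N)}\ls AN^{\frac12-s'},\qquad\sum_NN^{2s}\|F\|^2_{L^2(|\xi|\gtrsim N)}\ls A^2.$$
Hence $|E_3|+|\pa_t(E+E_3)|\ls_AM^{-2s'}$, and we integrate in time.
\end{proof}

\section{Proof of the main results}\label{s:main}

By Lemma \ref{local} and density, we may assume that $u_0^\pm$ are Schwartz functions. The estimates will depend only on the norms in the statements.

\subsection{Proof of Theorem \ref{T1'}}

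\begin{lemma}[Local error]\label{L:step}
If $0<s\le\frac52$ and $\|u_0^\pm\|_{H^s}\le A$, then $\|u^\pm-w^\pm\|_{L^2}\ls_A\ep^{2s/5}$ on $[0,T_0(A)]$.
\end{lemma}

\begin{proof}
Let $N=\ep^{-2/5}$. Truncating the data to $|\xi|\le N$ changes both solutions by $\ls N^{-s}$ in $L^2$. After truncation, Lemma \ref{local} gives
$$\delta\|u^\pm\|_{X^5_{\ep,\pm}}\ls N^{-s},\qquad\ep\|u^\pm\|_{X^1_{\ep,\pm}}\ls N^{-s}.$$
Below, $\mathsf e$ denotes any term with $\sup_t\|\mathsf e\|_{L^2}\ls N^{-s}$. Products are estimated by interpolation between $L^2$ and $H^5$.

Put $f=u^+$ and $g=u^-(t,x+2t/\delta)$. We have
$$\big|\delta^{-1}\xi(\la\ep\xi\ra-1)-\tfrac12\xi^3\big|\le\delta|\xi|^5,\qquad1-\la\ep\xi\ra^{-1}\le\delta\xi^2.$$
So \eqref{CB} gives
$$f_t=\tfrac12f'''+ff'+(fg)'+\tfrac12(g^2)'+\mathsf e,\qquad\tfrac\delta4(g^2)_t=\tfrac12(g^2)'+\mathsf e.$$
Therefore $\bar f=f-\frac\delta4g^2=f+\mathsf e$ satisfies
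$$\bar f_t=\tfrac12\bar f'''+\bar f\bar f'+(fg)'+\mathsf e.$$

The group velocities of $U^+$ and $U^-$ differ by at least $2/\delta$. For free waves, Plancherel's theorem then gives $\|U^+U^-\|_{L^2_{t,x}}\ls\ep\|U^+(0)\|_{L^2}\|U^-(0)\|_{L^2}$. This transfers to the spaces $X^0_{\ep,\pm}$, and so $\|(fg)'\|_{L^2_{t,x}}\ls N^{-s}$. Now apply \eqref{AG} to $-\bar f/3$, with the local Lipschitz bound of Lemma \ref{local}.
\end{proof}

Choose $A$ so that $\sup_t\|w^\pm\|_{H^s}+2R+2\le A/2$. Suppose that $\|u^\pm\|_{H^s}\le A$ on $[0,t]$, with $t\le\ep^{-\gamma/5}$. Divide $[0,t]$ into $\ls\la t\ra$ intervals $[t_n,t_{n+1}]$ of length at most $T_0(A)$, and let $y=-u^+/3$. Then
$$y(t)-\Phi_t(y(0))=\sum_n\Big(\Phi_{t-t_{n+1}}\big(y(t_{n+1})\big)-\Phi_{t-t_{n+1}}\big(\Phi_{t_{n+1}-t_n}(y(t_n))\big)\Big).$$
By translation invariance, Lemma \ref{L:step} applies on each interval. Theorem \ref{T4} then gives
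\begin{equation}\label{fan}
\|u^\pm(t)-w^\pm(t)\|_{L^2}\ls_A\ep^\gamma\la t\ra^2\ell_2(t).
\end{equation}

To close the bootstrap, use Lemma \ref{L:tail} with $M=(C\la t\ra)^{1/(2s')}$ and $C=C(A)$ large. The frequencies $|\xi|\ge M$ contribute at most $2R+1$ to $\|u^\pm(t)\|_{H^s}$. By \eqref{fan}, the lower frequencies contribute at most
$$\|w^\pm(t)\|_{H^s}+C_A\ep^\gamma\la t\ra^{2+\frac s{2s'}}\ell_2(t).$$
Since $2+\frac s{2s'}\le2+\frac{25}9<5$, the last term is at most $1$ for small $\ep$. Thus $\|u^\pm(t)\|_{H^s}\le A/2$. By continuity, the solution exists and \eqref{fan} holds up to the time $\ep^{-\gamma/5}$. \qed

\subsection{Proof of Theorem \ref{T2'}}\label{s:smooth}
Take $s_0=3k+1$ with $k$ large. By Proposition \ref{P:bounds}, $U,V=O(1)$ for all time. We work in the frame of $u^+$, with $0\le t\le1/\delta$.

\medskip\noindent\textbf{(Step 1. The modified variables)}
Take $\lambda=-\frac13$, and put $b=-1-\delta B$ and $Q=\delta q$, where $B$ and $q$ are evaluated at $(\ep^3t,\ep(x-t))$. Then \eqref{Ric} becomes
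$$(\sqrt3-2\ep\pa_x)^2B=-V-2U+\sqrt3\,\ep U'+\delta\big(2\sqrt3\,\ep(B^2)'-4B^2-2UB-\tfrac43\delta B^3\big).$$
The operators $(\sqrt3-2\ep\pa_x)^{-2}$ and $\ep\pa_x(\sqrt3-2\ep\pa_x)^{-2}$ have kernels bounded in $L^1$. For small $\ep$, contraction gives a solution $B=O(1)$ with invertible linearization. It is smooth in $t$ with values in $H^\infty$, and the equation shows that $B(0)\in L^1$. Define $q=O(1)$ by \eqref{Miura}, and let $Z=B-q$. Then \eqref{mod} holds and reads
\begin{equation}\label{qB}
q_t=-\cE(q)B,\qquad B_t=\frac2\delta Z'+BB'.
\end{equation}
Expanding \eqref{Miura} gives
$$U=-2q-B+\sqrt3\,\ep B'+O(\delta),\qquad V=4q-B+\sqrt3\,\ep(B-2q)'+O(\delta).$$
Hence
\begin{equation}\label{dict}
u^+=-3q(t,\cdot-\ep/\sqrt3)+O(\delta),\qquad u_0^-=-Z(0)+\sqrt3\,\ep Z'(0)+O(\delta).
\end{equation}
With $\tilde q=q+\frac\delta4B^2$, the system \eqref{qB} has the conservation laws $B_t=J_1'$ and $\tilde q_t=J_2'$, where
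$$J_1=\frac2\delta Z+\frac12B^2,\qquad J_2=-2Bq+\frac12B^2+\frac12B''+\frac\delta6B^3.$$

\noindent\textbf{(Step 2. A change of coordinates)}
Set
$$\rho=1+\delta(\tfrac23\tilde q-\tfrac12B),\qquad j=\delta(\tfrac23J_2-\tfrac12J_1)=O(1).$$
Since $\rho_t=j'$, there is $\varphi$ with $\varphi'=\rho$, $\pa_t\varphi=j$ and $\varphi(0,0)=0$. The function $\varphi(0,x)-x$ is bounded, because $B(0)$ and $q(0)$ have bounded primitives.

Define $y$ by $q=\varphi^*y$, and let $z=Z\circ\varphi^{-1}$. By \eqref{cov}, $y_t=-\cE(y)A$, where $A\circ\varphi=\rho B+j$. Expanding,
\begin{align*}
A\circ\varphi&=q+\delta\big(-\tfrac23qB-\tfrac5{12}B^2+\tfrac13B''\big)+O(\delta^2),\\
y\circ\varphi&=q+\delta\big(-\tfrac43q^2+qB+\tfrac13q''-\tfrac14B''\big)+O(\delta^2).
\end{align*}
Subtract and substitute $B=q+Z$. This gives $A=y-\frac\delta2G(y)+\delta\Gamma+O(\delta^2)$, with
$$\Gamma=-\tfrac52yz-\tfrac5{12}z^2+\tfrac7{12}z''.$$
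Therefore
\begin{equation}\label{yeq}
y_t=K(y)+\tfrac\delta2K_5(y)-\delta\,\cE(y)\Gamma+O(\delta^2),\qquad z_t=\frac2\delta z'+O(1).
\end{equation}
The second equation follows from $Z_t=\frac2\delta Z'+O(1)$, $\rho-1=O(\delta)$ and $j=O(1)$.

\medskip\noindent\textbf{(Step 3. Removal of the coupling)}
Let $a=\int_0^t(J_1-J_2)\,dt_1$. Then
$$a'=Z-Z(0)+O(\delta),\qquad a_t=\frac2\delta Z+O(1).$$
Thus $a_t-\frac2\delta a'=\frac2\delta Z(0)+O(1)$. Integrating along characteristics, we obtain
\begin{equation}\label{a}
\Big|a(t,x)-\int_x^{x+2t/\delta}Z(0,x_1)\,dx_1\Big|\ls t.
\end{equation}
In particular $|a|\ls(t/\delta)^{1/2}+t\ls1/\delta$.

Put $a_1=a\circ\varphi^{-1}$ and $a_2=\int_{-\infty}^xz^2$. They satisfy
\begin{gather*}
|a_1|\ls1/\delta,\qquad a_1'=O(1),\qquad\pa_ta_1=\frac2\delta z+O(1),\\
a_2=\dot O(1),\qquad\pa_ta_2=\frac2\delta z^2+\dot O(1).
\end{gather*}
Let $e=y_t-K(y)$, which is $O(\delta)$ by \eqref{yeq}. Then
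$$(\pa_t-\cP_y)(a_1y)=\frac2\delta zy+a_1e+O(1)=\frac2\delta zy+O(1).$$
It follows that $\phi=-\frac54a_1y-\frac5{24}a_2+\frac7{24}z'$ satisfies
$$\phi=\dot O(1/\delta),\qquad(\pa_t-\cP_y)\phi=\frac1\delta\Gamma+\dot O(1).$$
By \eqref{rec}, the function $\eta=\delta^2\cE(y)\phi=O(\delta)$ satisfies $(\pa_t-\cL_y)\eta=\delta\,\cE(y)\Gamma+O(\delta^2)$. Since $K(y+\eta)=K(y)+\cL_y\eta-3\eta\eta'$, the function $\bar y=y+\eta$ solves
$$\bar y_t=K(\bar y)+\tfrac\delta2K_5(\bar y)+O(\delta^2).$$

\noindent\textbf{(Step 4. Comparison with the KdV flow)}
Write $f\approx g$ if $\|f-g\|_{*,p}\ls\delta\la t\ra\ell_p(t)$. Apply \eqref{AG} to $\bar y$. By \eqref{sym} and the uniform bounds for $\Phi_t$, the term $\frac\delta2K_5$ contributes $O(\delta t)$. By \eqref{Lip}, the remainder contributes at most $C\delta^2t\la t\ra\ell_p(t)$ in the norm $\|\cdot\|_{*,p}$, and $\delta t\le1$. Since $\bar y-y=O(\delta)$, another use of \eqref{Lip} gives $y(t)\approx\Phi_t(y(0))$.

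Write $\varphi_t=\varphi(t,\cdot)$. Proposition \ref{P:equi} gives $\Phi_t(y(0))\circ\varphi_0\approx\Phi_t(q(0))$. Also $q(t)=y(t)\circ\varphi_t+O(\delta)$. Hence
$$q(t)\approx\Phi_t(q(0))\circ\varphi_0^{-1}\circ\varphi_t.$$
By \eqref{dict} and \eqref{Lip}, $\Phi_t(q(0))\approx-\frac13w^+(t,\cdot+\ep/\sqrt3)$.

It remains to identify the shift. We have $\varphi_t-\varphi_0=-\frac\delta2a+\frac\delta6\int_0^tJ_2\,dt_1$. Using \eqref{a}, \eqref{dict} and $\varphi_0'-1=O(\delta)$, we get
$$\big|\varphi_0^{-1}(\varphi_t(x))-x-\Theta^+(t,x)\big|\ls\delta\la t\ra.$$
Recall that $|\Theta^+|\ls1$ and $|\pa_x\Theta^+|\ls\delta$. Translating by $\ep/\sqrt3$ and using \eqref{dict} once more, we conclude that $u^+(t)\approx w^+(t,\cdot+\Theta^+)$. \qed

\subsection{Proof of Theorem \ref{T3}}
We begin with (2). Let $t\in[1,c/\delta]$ and $L=t/\delta$. Fix $\chi\in C_c^\infty((\frac12,\frac32))$ with $\int\chi=1$, and take
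$$u_0^+=\Psi:=\tfrac32\operatorname{sech}^2(x/2),\qquad u_0^-=L^{-1/2}\chi(x/L).$$
These data are bounded in every $H^s$, uniformly in $t$ and $\ep$, and $w^+(t,x)=\Psi(x+t/2)$. For small $\ep$,
$$\Theta^+(t,x)=\tfrac12(\delta t)^{1/2}\quad\text{if }|x+t/2|\le1,\qquad|\Theta^-|\le\tfrac\delta2\|\Psi\|_{L^1}.$$
Choose $\alpha\in C_c^\infty((-1,1))$ with $\int\alpha\Psi'=2$. Theorem \ref{T2'} with $p=\infty$ gives
$$\int\alpha(x+t/2)\,(u^+-w^+)(t,x)\,dx\ge(\delta t)^{1/2}-C\delta t,\qquad\|u^-(t)-w^-(t)\|_{*,\infty}\ls\delta t.$$
If $c$ is small, the total rescaled error, tested against a translate of $\alpha$, is at least $\frac12(\delta t)^{1/2}$. This proves (2) for both values of $p$. Taking $t=1$ gives (1) for $s\ge\frac52$.

For $s<\frac52$, let $N=\ep^{-2/5}$ and $u_0^-=0$. Choose $u_0^+$ with $\|u_0^+\|_{L^2}=N^{-s}$ and Fourier support in $N\le|\xi|\le2N$. At time $1$, the phases of the two linear flows differ there by $\delta|\xi|^5/8+o(1)$, and $\delta|\xi|^5/8\in[\frac18,4]$. So the linear solutions differ by $\gtrsim N^{-s}$ in $L^2$. By Lemma \ref{local}, all nonlinear contributions are $\ls N^{-2s}$. This proves (1). \qed

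\end{document}
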